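\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{ass}{Assumption}
\newtheorem*{mthm}{Main Theorem}
\newcommand{\CH}{\widehat{CH}}
\newcommand{\DEg}{\widehat{\deg}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\Mtrc}{\Vert\ \Vert}

\begin{document}

\title[Arithmetic and geometric standard conjectures]
{The arithmetic standard conjectures imply the geometric ones in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a $d$-dimensional smooth projective variety $Y$ over an algebraically
closed field. Write $A^p(Y)$ for its group of codimension $p$ cycles modulo
homological equivalence, tensored with $\mathbb R$. Grothendieck
\cite{grothendieck} predicted the following.

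\begin{conj}[Standard conjectures]
Let $h$ be an ample class on $Y$ and $2p\leq d$. Then
$h^{d-2p}:A^p(Y)\to A^{d-p}(Y)$ is bijective, and $(-1)^p\deg(h^{d-2p}x^2)>0$
whenever $0\ne x\in A^p(Y)$ and $h^{d+1-2p}x=0$.
\end{conj}

Over a finite field Beilinson \cite{beilinson} expects more.

\begin{conj}
On a smooth projective variety over a finite field, a numerically trivial cycle
vanishes in the Chow group with rational coefficients.
\end{conj}

By an arithmetic variety we mean an irreducible regular scheme $X$, projective
and flat over $\mathbb Z$. Let $n$ be its relative dimension and $\CH^p(X)$ its
arithmetic Chow group with real coefficients \cite{GS1,GS}. For a hermitian line
bundle $(H,\Mtrc)$, let $L$ be multiplication by $\hat c_1(H,\Mtrc)$. The
analogue of Conjecture 1.1 is due to Gillet and Soul\'e \cite{GS}.

\begin{conj}[Arithmetic standard conjectures]
Every ample line bundle $H$ on $X$ has a metric such that, for $2p\leq n+1$:

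\noindent
$\mathbf A_p$: \ $L^{n+1-2p}:\CH^p(X)\to\CH^{n+1-p}(X)$ is bijective.

\noindent
$\mathbf H_p$: \ $(-1)^p\DEg(L^{n+1-2p}x\cdot x)>0$ whenever
$0\ne x\in\CH^p(X)$ and $L^{n+2-2p}x=0$.
\end{conj}

For $n=1$ this rests on the theorem of Faltings \cite{faltings} and Hriljac
\cite{hriljac}, and Moriwaki \cite{moriwaki} proved $\mathbf H_1$ in all
dimensions. Projective spaces were treated by K\"unnemann \cite{kunnemann}.
Takeda \cite{takeda} deduced Conjecture 1.3 from a list of conjectures on the
generic fiber, the regulator, the vertical cycles and the height pairing.
Later Zhang \cite{zhang} showed that the conjectures of Gillet--Soul\'e and those
of Beilinson on heights are equivalent, provided that certain local standard
conjectures hold on the special fibers. For strictly semistable fibers he
derived these from Conjecture 1.1 in positive characteristic.

The purpose of this paper is to prove the converse of Takeda's theorem with no
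additional hypothesis. The main point is that Conjecture 1.1 need not be assumed.
Taken for all arithmetic varieties, Conjecture 1.3 implies Conjecture 1.1 over
every algebraically closed field, and Conjecture 1.2 as well. For the statements
in positive characteristic it suffices to know it for regular models of
projective spaces.

This falls short of the central problem of the subject. We prove no new case of
the positivity of the height pairing in higher codimension, and our main theorem
is an equivalence between conjectures.

\section{Statements of the main results}

All Chow groups have real coefficients. For an arithmetic variety $X$, let $K$
be the field of constants of its generic fiber $X_K$. Let $Z^{p,p}(X)$ be the
space of real closed $(p,p)$-forms on $X(\mathbb C)$ on which complex conjugation
acts by $(-1)^p$, and let $H^{p,p}(X)$ be the space of their classes. By
\cite[3.3]{GS1} and \cite{GS} there is an exact sequence
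\begin{multline*}
CH^{p-1,p}(X)\overset{\rho}{\to}H^{p-1,p-1}(X)\overset{a}{\to}\CH^p(X)\\
\overset{(\zeta,\omega)}{\longrightarrow}CH^p(X)\oplus Z^{p,p}(X)\to H^{p,p}(X)\to0,
\end{multline*}
in which $\rho$ is a multiple of the regulator. The map $a$ is also defined on
forms which are not closed, and
\begin{equation}\label{a}
a(\eta)\cdot x=a(\eta\wedge\omega(x)),\qquad
\DEg\,a(\eta)=\frac12\int_{X(\mathbb C)}\eta .
\end{equation}
We denote the class maps to $H^{p,p}(X)$ by $cl$. The image and the kernel of
$cl$ on $CH^p(X_K)$ are denoted by $A^p(X_K)$ and $CH^p(X_K)^0$, and the kernel
of $CH^p(X)\to CH^p(X_K)$ by $CH^p_{\fin}(X)$. On all these groups $L$ acts as
$c_1(H)$.

We now list the hypotheses of \cite{takeda}.

\begin{ass}
$H^{p,p}(X)=\IIm\rho\oplus A^p(X_K)$ for all $p$.
\end{ass}

Put $B^p=a(H^{p-1,p-1}(X))$ and
$$
V^p=\{x\in\CH^p(X);\ \omega(x)=0,\ \zeta(x)\in CH^p_{\fin}(X)\},
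$$
so that $V^p/B^p=CH^p_{\fin}(X)$. By \eqref{a} the pairing $\DEg(xy)$ on $V^*$
descends to a pairing $\langle\ ,\ \rangle$ on $CH^*_{\fin}(X)$.

\begin{ass}
For all $p$, every element of $CH^p(X_K)^0$ lifts to an element $x\in\CH^p(X)$
which is orthogonal to $V^{n+1-p}$ and satisfies $\omega(x)=0$.
\end{ass}

Intersecting such liftings defines the height pairing $\langle\ ,\ \rangle$ on
$CH^*(X_K)^0$.

\begin{conj}
Let $H$ be an ample line bundle on $X$.

\noindent
$\mathbf S$: \ $L^{n-2p}:A^p(X_K)\to A^{n-p}(X_K)$ is bijective for $2p\leq n$.

\noindent
$\mathbf F$: \ For $2p\leq n+1$ the map
$L^{n+1-2p}:CH^p_{\fin}(X)\to CH^{n+1-p}_{\fin}(X)$ is bijective, and
$(-1)^p\langle L^{n+1-2p}x,x\rangle>0$ for every nonzero $x\in CH^p_{\fin}(X)$
with $L^{n+2-2p}x=0$.

\noindent
$\mathbf{Ht}$: \ The same two statements hold for $CH^*(X_K)^0$ with the height
pairing.
\end{conj}

We shall use the following two known results.

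\begin{thm}[Takeda {\cite[Main Theorem]{takeda}}]\label{tak}
Suppose that Assumptions 1 and 2 and Conjecture 2.1 hold for $(X,H)$, and let
$\Mtrc$ be a metric on $H$ with positive curvature. Then all $\mathbf A_p$ and
$\mathbf H_p$ hold for $e^{\sigma}\Mtrc$ when $\sigma\ll0$.
\end{thm}

\begin{thm}[Zhang {\cite[\S1]{zhang}}]\label{zh}
If Conjecture 1.1 holds for all varieties, then every arithmetic variety
satisfies Assumption 2.
\end{thm}

Zhang's theorem builds on work of Bloch, Gillet, Soul\'e and K\"unnemann. He
states it for a regular projective flat scheme over a complete discrete valuation
ring with separably closed residue field: a homologically trivial cycle on the
generic fiber has an extension whose class on the special fiber vanishes. To get
the form above, take the closure of the cycle and add, at each of the finitely
many bad primes, the Galois average of the vertical part of this extension.

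Our first result realizes the conjectures over a finite field as special cases of
Conjecture 1.3. Let $\ell$ be a prime and let
$Y\subset\mathbb P^n_{\mathbb F_\ell}$ be a smooth irreducible closed subscheme
of dimension $d<n$, with hyperplane class $h$. Let
$\pi:X_Y\to\mathbb P^n_{\mathbb Z}$ be the blow-up along $Y$ and $E$ the
exceptional divisor. Then $X_Y$ is an arithmetic variety with generic fiber
$\mathbb P^n_{\mathbb Q}$, and $H_m=\pi^*\mathcal O(m)\otimes\mathcal O(-E)$ is
ample for large $m$.

\begin{thm}\label{blow}
The following are equivalent.

\noindent
a) \ Conjecture 1.3 holds for $(X_Y,H_m)$ for infinitely many $m$.

\noindent
b) \ Conjecture 1.3 holds for $(X_Y,H_m)$ for all large $m$.

\noindent
c) \ Conjecture 1.2 holds for $Y$, and both assertions of Conjecture 1.1 hold for
$h$ with $CH^*(Y)$ in place of $A^*(Y)$.
\end{thm}

We can now give the main theorem.

\begin{mthm}
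i) \ If Conjecture 1.3 holds for all $(X,H)$, then Conjecture 1.2 holds, and
Conjecture 1.1 holds over every algebraically closed field.

\noindent
ii) \ Conjecture 1.3 holds for all $(X,H)$ if and only if Assumptions 1 and 2 and
Conjecture 2.1 hold for all $(X,H)$.
\end{mthm}

No condition is imposed on the special fibers, and the metric provided by
Conjecture 1.3 is not required to have positive curvature.

\begin{cor}
Suppose that Conjecture 1.3 holds for all $(X,H)$. Then for every metric $\Mtrc$
of positive curvature on an ample line bundle, it holds for $e^\sigma\Mtrc$ when
$\sigma\ll0$. Moreover the Hodge conjecture is true for all complex abelian
varieties.
\end{cor}

{\it Proof}: \ The first assertion follows from ii) and Theorem \ref{tak}. By
Andr\'e \cite{andre}, Hodge classes on abelian varieties are motivated, and
motivated classes are algebraic if Conjecture 1.1 holds for all complex
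varieties. So the second follows from i). \qed

\begin{cor}
Let $Y$ be an abelian variety over a finite field of characteristic $\ell$,
embedded as above. If the Tate conjecture and Conjecture 1.1 hold for $Y$, then
Conjecture 1.3 holds for $(X_Y,H_m)$ for all large $m$.
\end{cor}

{\it Proof}: \ Kahn \cite{kahn} proved Conjecture 1.2 for abelian varieties
satisfying the Tate conjecture. Hence c) of Theorem \ref{blow} holds. \qed

\medskip
{\it Remark}: \ The preprint \cite{openai} obtains both hypotheses of the last
corollary for all abelian varieties. We do not use it in any proof.

\section{Proof of the main theorem}

In the first three lemmas we fix $X$ and a metric on an ample line bundle $H$ for
which all $\mathbf A_p$ and $\mathbf H_p$ hold. Lemma \ref{nd}, and its bearing
on the regulator, go back to \cite{GS}.

\begin{lem}\label{nd}
The pairing $\DEg(xy)$ on $\CH^*(X)$ is nondegenerate.
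\end{lem}

{\it Proof}: \ Call $x\in\CH^p(X)$ primitive if $2p\leq n+1$ and
$L^{n+2-2p}x=0$. By the $\mathbf A_p$, every homogeneous element is a sum
$x=\sum L^ix_i$ with primitive $x_i$; this does not need finite dimension.
Multiples by powers of $L$ of primitive elements of different degrees are
orthogonal. If $x$ has degree $p$ and $L^ix_i\ne0$, then $x$ pairs nontrivially
with $L^{n+1-2p+i}x_i$ by $\mathbf H_{p-i}$. \qed

\begin{lem}\label{adj}
Let $2p\leq n+1$, and let $x\in\CH^p(X)$ satisfy $cl(x)=0$ and
$L^{n+2-2p}x\in B^{n+2-p}$. Then
$$
(-1)^p\DEg(L^{n+1-2p}x\cdot x)\geq0,
$$
and equality implies $x\in B^p$.
\end{lem}

{\it Proof}: \ By the hard Lefschetz theorem on $X(\mathbb C)$, the map
$L^{n+2-2p}:B^p\to B^{n+2-p}$ is surjective. So $x-b$ is primitive for some
$b\in B^p$. By \eqref{a}, $B^*$ is orthogonal to the kernel of $cl$, and hence the
number in question does not change when $x$ is replaced by $x-b$. Now apply
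$\mathbf H_p$. \qed

\begin{lem}\label{inf}
The pairing identifies $B^{p+1}$ with the dual of $A^{n-p}(X_K)$. Statement
$\mathbf S$ and Assumption 1 hold, and the cup product on $A^*(X_K)$ is
nondegenerate.
\end{lem}

{\it Proof}: \ By \eqref{a} and Lemma \ref{nd}, a class $\eta\in H^{p,p}(X)$
satisfies $a(\eta)=0$ exactly when it is orthogonal to $A^{n-p}(X_K)$. This gives
the first assertion, together with
$$
\IIm\rho=A^{n-p}(X_K)^\perp .
$$

Let $2p<n$. An element $b\in B^{p+1}$ with $L^{n-2p}b=0$ is primitive, and
$L^{n-1-2p}b\cdot b=0$ by \eqref{a}. So $b=0$ by $\mathbf H_{p+1}$. Thus
$L^{n-2p}:B^{p+1}\to B^{n-p+1}$ is injective, and its transpose
$L^{n-2p}:A^p(X_K)\to A^{n-p}(X_K)$ is surjective. The latter is injective by the
hard Lefschetz theorem, which proves $\mathbf S$.

Consequently the Lefschetz components of an element of $A^*(X_K)$ lie in
$A^*(X_K)$. The Hodge--Riemann relations on $X(\mathbb C)$ then show that the cup
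product on $A^*(X_K)$ is nondegenerate. Hence
$H^{p,p}(X)=A^{n-p}(X_K)^\perp\oplus A^p(X_K)$, which is Assumption 1. \qed

\medskip
We next prove Theorem \ref{blow}. Write $X=X_Y$. The normal bundle $N$ of $Y$ in
$\mathbb P^n_{\mathbb Z}$ has rank $c=n+1-d\geq2$. Let $q:E=\mathbb P(N)\to Y$ be
the projection, $j:E\to X$ the inclusion and $\xi=-c_1(\mathcal O(E))|_E$. Giving
a cycle on $E$ the Green current zero defines $j_*:CH^{p-1}(E)\to V^p$, and
\begin{equation}\label{j}
\begin{gathered}
Lj_*u=j_*((mh+\xi)u),\qquad
\DEg(j_*u\cdot y)=\log\ell\cdot\deg(u\cdot j^*\zeta(y)),\\
j^*\zeta(j_*u)=-\xi u .
\end{gathered}
\end{equation}
For $t\in\mathbb R$ we put
$$
R_t=CH^*(Y)[\xi]\Big/\Big(\sum_{i=0}^{c-1}t^ic_i(N)\xi^{c-1-i}\Big).
$$
These graded algebras have the same underlying space
$\bigoplus_{i=0}^{c-2}CH^*(Y)\xi^i$, and the product depends polynomially on $t$.
The top degree is $D=d+c-2=n-1$. We define $\deg_R(\alpha\xi^{c-2})=\deg\alpha$
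for $\alpha\in CH^d(Y)$.

The relation defining $R_1$ is the top Chern class of the excess bundle on $E$.
Every vertical cycle vanishes in $CH^*(\mathbb P^n_{\mathbb Z})$. So the blow-up
formula \cite[6.7, 20.1]{fulton} shows that $j_*$ induces an isomorphism
$R_1^{p-1}\simeq CH^p_{\fin}(X)$. By \eqref{j} it carries $mh+\xi$ to $L$, and
$$
\langle j_*u,j_*v\rangle=-\log\ell\cdot\deg_R(uv).
$$
Multiplying $CH^i(Y)$ by $m^{-i}$ and fixing $\xi$ gives an isomorphism
$R_1\simeq R_{1/m}$. It carries $mh+\xi$ to $\theta=h+\xi$ and changes $\deg_R$ by
a positive factor. Therefore $\mathbf F$ for $(X,H_m)$ is equivalent to the
following two statements for $t=1/m$ and all $r$ with $2r\leq D$:
\begin{gather}
\theta^{D-2r}:R_t^r\to R_t^{D-r}\ \text{ is bijective},\label{hl}\\
(-1)^r\deg_R(\theta^{D-2r}u^2)>0\quad\text{if }0\ne u\in R_t^r,\
\theta^{D+1-2r}u=0.\label{hr}
\end{gather}

Assume a), and let $\alpha\in CH^*(Y)$ be numerically trivial. By \eqref{j}, for
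every $y$ of complementary degree,
$$
\DEg(j_*q^*\alpha\cdot y)=\log\ell\cdot\deg(\alpha\cdot q_*j^*\zeta(y))=0 .
$$
Lemma \ref{nd} gives $j_*q^*\alpha=0$, hence $\xi q^*\alpha=0$ in $CH^*(E)$. Since
$c\geq2$, this forces $\alpha=0$. So Conjecture 1.2 holds for $Y$.

It follows that $CH^*(Y)$ is finite dimensional and that $CH^r(Y)$ is dual to
$CH^{d-r}(Y)$. With rational coefficients the cycle class map is injective.
Deligne's hard Lefschetz theorem \cite[4.1.1]{weil} therefore shows that
$h^{d-2r}:CH^r(Y)\to CH^{d-r}(Y)$ is injective, and so bijective. As
$R_0=CH^*(Y)\otimes\mathbb R[\xi]/(\xi^{c-1})$, statement \eqref{hl} holds for
$t=0$.

In particular $\theta^{D+1-2r}:R_0^r\to R_0^{D+1-r}$ is surjective, so the kernel
of $\theta^{D+1-2r}$ on $R_t^r$ varies continuously near $t=0$. Let $2r\leq d$ and
let $\alpha\in CH^r(Y)$ satisfy $h^{d+1-2r}\alpha=0$. Then $\alpha$ lies in this
kernel for $t=0$. Lemma \ref{adj}, applied to elements of $V^{r+1}$, shows that
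\eqref{hr} holds for a sequence of values $t=1/m$ tending to zero. In the limit we
obtain
$$
(-1)^r\binom{D-2r}{c-2}\deg(h^{d-2r}\alpha^2)\geq0 .
$$
By duality and the Lefschetz decomposition of $CH^*(Y)$, this form is
nondegenerate on the space of such $\alpha$. It is thus positive definite, and c)
is proved.

Assume c). Then $CH^*(Y)$ is finite dimensional. The hard Lefschetz property and
the Hodge--Riemann relations are preserved by tensor products, so \eqref{hl} and
\eqref{hr} hold for $t=0$, and hence for small $t$. This is $\mathbf F$ for large
$m$. The generic fiber is a projective space, so $A^p(X_K)=H^{p,p}(X)$ and
$CH^p(X_K)^0=0$. Moreover $a$ is injective by \eqref{a}, that is, $\rho=0$. All
hypotheses of Theorem \ref{tak} are satisfied, and b) follows. Since b) obviously
implies a), Theorem \ref{blow} is proved.

\medskip
To pass to arbitrary fields we need one more lemma. Its proof is a variant of the
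deformation argument in \cite{andre}. Cohomology means $\lambda$-adic cohomology,
for a prime $\lambda$ different from the characteristic.

\begin{lem}\label{ext}
Let $k_0$ be the algebraic closure of a prime field. If homological and numerical
equivalence agree on all smooth projective varieties over $k_0$, then they agree
over every algebraically closed field $k\supset k_0$.
\end{lem}

{\it Proof}: \ Let $z$ be a rational cycle with nonzero class on a smooth
projective variety $Y$ of dimension $d$ over $k$. Spread $Y$ and $z$ out to a
smooth projective family $\mathcal Y\to S$ over a smooth connected affine
$k_0$-variety. Fix $s\in S(k_0)$, identify $H^*(Y)$ with $H^*(Y_s)$, and let $I$ be
the subspace of monodromy invariants. It contains the class of $z$. By Deligne
\cite[4.1, 4.2]{hodge}, \cite[3.4, 4.1]{weil}, the monodromy is semisimple and the
Leray spectral sequence degenerates. So the cup product on $I$ is nondegenerate,
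and $H^*(\mathcal Y)\to I$ is surjective.

By de Jong \cite{dejong} there are a smooth projective $k_0$-variety $W$, an open
subset $U\subset W$ and a proper, surjective, generically finite map
$g:U\to\mathcal Y$. The map $g_*$ is surjective on cohomology. The group $H^i(U)$
has weights at least $i$, its part of weight $i$ is the image of $H^i(W)$, and
$I\cap H^i(Y_s)$ is pure of weight $i$. Hence the composite
$$
\beta:H^*(W)\to H^*(U)\to H^*(\mathcal Y)\to I
$$
is surjective. The graph of $g$ is closed in $W\times\mathcal Y$. Restricting it
to fibers, we see that $\beta$ is induced by a correspondence from $W$ to $Y_s$,
and also by one from $W_k$ to $Y$.

By the hypothesis and Jannsen's theorem \cite{jannsen}, homological motives over
$k_0$ form a semisimple abelian category. The image $M$ of $\beta$ is therefore a
direct summand of the motives of both $W$ and $Y_s$, and its cohomology is $I$.
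The morphism $M\to M^\vee(-d)$ given by the cup product is bijective on
cohomology, so it is an isomorphism. The cycle $z_s$ defines a nonzero morphism
from a Tate motive to $M$, and this has a left inverse. Thus $z_s$ pairs
nontrivially with $\beta(w)$ for some cycle $w$ on $W$. The image of $w$ in $Y$ is
then a cycle whose intersection number with $z$ is not zero. \qed

\medskip
We now prove i) of Main Theorem. A smooth projective variety over a finite field
of characteristic $\ell$ is smooth and projective over $\mathbb F_\ell$. A multiple
of any ample class embeds it into some $\mathbb P^n_{\mathbb F_\ell}$ with $n$
larger than its dimension. So Theorem \ref{blow} yields Conjecture 1.2. Every
cycle over $\overline{\mathbb F}_\ell$ is defined over a finite field. Hence over
$\overline{\mathbb F}_\ell$ homological and numerical equivalence agree and
Conjecture 1.1 holds.

Let $z$ be a numerically trivial cycle on a smooth projective variety $Y$ over
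$\overline{\mathbb Q}$. Descend both to a number field and choose an integral
projective flat model. By \cite[8.2]{dejong} this model has an alteration by an
arithmetic variety $X$. The pull-back of $z$ to $X_K$ is numerically trivial, so
its class vanishes by Lemma \ref{inf}. Pull-back along an alteration is injective
on cohomology, and therefore $z$ is homologically trivial.

By Lemma \ref{ext} the two equivalence relations now agree over every
algebraically closed field. So $A^p(Y)$ and $A^{d-p}(Y)$ have the same finite
dimension, and the hard Lefschetz theorem gives the first half of Conjecture 1.1.
The second half follows from Hodge theory in characteristic zero. In
characteristic $\ell$ it follows by specialization to
$\overline{\mathbb F}_\ell$, which is injective on $A^*(Y)$ and respects products
and degrees. This proves i).

\medskip
It remains to prove ii). One implication is Theorem \ref{tak}. For the other,
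assume Conjecture 1.3 for all pairs, and fix $(X,H)$ with a metric as in that
conjecture. Assumption 1 and $\mathbf S$ hold by Lemma \ref{inf}. Assumption 2
holds by i) and Theorem \ref{zh}.

We claim that
\begin{equation}\label{rad}
V^p\cap(V^{n+1-p})^\perp=B^p .
\end{equation}
Let $x$ belong to the left hand side, and let $y\in\CH^{n+1-p}(X)$ satisfy
$cl(y)=0$. By Assumption 2 and the $dd^c$-lemma we can write $y=y'+v+a(\eta)$,
where $y'$ is orthogonal to $V^p$, $v\in V^{n+1-p}$, and $\eta$ is a form. Each
term is orthogonal to $x$, the last because $\omega(x)=0$. So $y\mapsto\DEg(xy)$
factors through $A^{n+1-p}(X_K)$. By Lemma \ref{inf} this functional is
represented by some $b\in B^p$, and $x=b$ by Lemma \ref{nd}. The reverse inclusion
follows from \eqref{a}.

Thus the pairing on $CH^*_{\fin}(X)$ is nondegenerate. A cycle in a smooth fiber
is orthogonal to all vertical cycles, since the normal bundle of that fiber is
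trivial. Hence $CH^*_{\fin}(X)$ is spanned by cycles in the finitely many singular
fibers. Each of these fibers is the image of a smooth projective scheme over a
finite field \cite{dejong}, so its Chow groups are finite dimensional by
Conjecture 1.2. Therefore $CH^p_{\fin}(X)$ and $CH^{n+1-p}_{\fin}(X)$ have the same
finite dimension.

From now on let $e=n+1-2p\geq0$. The inequality in $\mathbf F$ is Lemma \ref{adj}
for $x\in V^p$. It shows that $L^e$ is injective on $CH^p_{\fin}(X)$, hence
bijective. So $\mathbf F$ holds.

Take a nonzero element of $CH^p(X_K)^0$ annihilated by $L^{e+1}$, and lift it to
$x$ as in Assumption 2. Then $L^{e+1}x$ lies in $V^{n+2-p}$ and is orthogonal to
$V^{p-1}$. By \eqref{rad} it lies in $B^{n+2-p}$. As $x\notin B^p$, Lemma
\ref{adj} gives the inequality in $\mathbf{Ht}$. In particular $L^e$ is injective
on $CH^p(X_K)^0$.

Surjectivity needs a separate argument, because $CH^p(X_K)^0$ is not known to be
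finite dimensional. Let $L^{-e}$ be the inverse of the map in $\mathbf A_p$, and put
$$
P=\ker\big(L^e:A^p(X_K)\to A^{n+1-p}(X_K)\big).
$$
The map whose kernel defines $P$ is surjective by $\mathbf A_p$. Consider
$$
\psi:B^{n+1-p}\to P,\qquad \psi(b)=cl(L^{-e}b).
$$
Suppose $\psi(b)=0$ and put $u=L^{-e}b$. Then $cl(u)=0$ and
$L^{e+1}u=Lb\in B^{n+2-p}$, while $\DEg(L^eu\cdot u)=\DEg(bu)=0$ by \eqref{a}. So
$u\in B^p$ by Lemma \ref{adj}. This shows that $\ker\psi=L^eB^p\simeq B^p$, and
Lemma \ref{inf} gives
$$
\dim\IIm\psi=\dim A^p(X_K)-\dim A^{n+1-p}(X_K)=\dim P .
$$
Hence $\psi$ is surjective.

Finally, lift a given element of $CH^{n+1-p}(X_K)^0$ to $y\in\CH^{n+1-p}(X)$. Then
$cl(L^{-e}y)$ lies in $P$, so it equals $\psi(b)$ for some $b\in B^{n+1-p}$. The
restriction of $L^{-e}(y-b)$ to $X_K$ belongs to $CH^p(X_K)^0$, and $L^e$ maps it to
the given element. This establishes $\mathbf{Ht}$ and completes the proof. \qed

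\end{document}
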